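\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\ganz}{{\mathbb Z}}
\newcommand{\AF}{{\mathcal A}}
\newcommand{\BF}{{\mathcal B}}
\newcommand{\OF}{{\mathcal O}}
\newcommand{\UF}{{\mathcal U}}

\begin{document}

\title{On the optimal coding of boundaries\\ of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every non-elementary hyperbolic group $G$ we construct a minimal subshift of finite type over $G$ that maps equivariantly onto the boundary $\partial G$ with at most $\dim\partial G+1$ points in each fibre. This bound is best possible for every~$G$, and the generic fibre is a single point. The subshift is the end space of a spanning tree of a Cayley graph of~$G$ whose rays from the root are uniform quasi-geodesics.
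\end{abstract}

\section{Introduction}

Gromov's essay \cite{Gromov} proposes two ways of describing the boundary of a hyperbolic group by means of a Cantor set. In both, the quality of the description is measured by its \emph{multiplicity}, the largest number of points that lie over one boundary point.

The first way uses the ends of a tree. Gromov, and in more detail Coornaert and Papadopoulos \cite[Chapter~5]{CP}, attach to a hyperbolic graph of bounded degree trees whose ends map onto its boundary with finite multiplicity. Hamann found such trees inside the graph \cite{HamSpan} and, with quasi-geodesic rays, inside proper hyperbolic spaces \cite{HamTree}. His upper bound for the multiplicity depends on the Assouad dimension of the boundary, while his lower bound is the topological dimension plus one. He asked in \cite{HamSpan} whether the topological dimension also gives an upper bound. These trees are built from a root and take no account of a group action.

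The second way keeps the action. By a \emph{coding} of the boundary of a hyperbolic group $G$ we mean a subshift over~$G$ with a continuous equivariant map onto~$\partial G$. The basic theorem on the symbolic dynamics of hyperbolic groups says that there is a coding of finite type and of finite multiplicity \cite[Section~8.5]{Gromov}, \cite{CP}; see \cite{CGR} for a later development. The bounds on the multiplicity come from counting configurations in a ball, so they depend on the hyperbolicity constant and on the number of generators.

The best one can hope for is set by a theorem of Hurewicz: a compact metric space of dimension $n$ is an image of a zero-dimensional one with multiplicity $n+1$, and not with less. For Fuchsian groups the expansions of Bowen and Series \cite{BS} have the matching multiplicity two. In higher dimensions the bounds obtained in the presence of dynamics are much larger. For a single homeomorphism with a zero-dimensional set of periodic points, Kulesza \cite{Kulesza} found zero-dimensional extensions of multiplicity at most $(n+1)^n$, and Ikegami, Kato and Ueda \cite{IKU} lowered this to $2^n$. These extensions need not be of finite type.

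\medskip

We show that Gromov's coding can always be made to attain Hurewicz's bound. Let $G$ be any non-elementary hyperbolic group, torsion allowed, and let $n=\dim\partial G$. We construct a coding $\pi\colon\Sigma\to\partial G$ such that (Theorem~\ref{thm_main})
\begin{enumerate}[$\bullet$]
\item $\Sigma$ is a minimal subshift of finite type over~$G$;
\item every boundary point has at most $n+1$ preimages;
\item the points with exactly one preimage form a dense $G_\delta$-set.
\end{enumerate}
We know of no earlier equivariant construction with multiplicity $n+1$ for general~$G$, even without the requirement of finite type.

It follows that the least multiplicity of a coding is exactly $n+1$. This number is the asymptotic dimension of~$G$ \cite{BL} and, if $G$ is torsion-free, its cohomological dimension \cite{BM}. The coding also joins the two descriptions above. The space $\Sigma$ is the end space of a quasi-geodesic spanning tree of a suitable Cayley graph (Theorem~\ref{thm_tree}). So this tree attains Hamann's lower bound, and the action of~$G$ on~$\partial G$ lifts to its ends.

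\medskip

Here is the difficulty. If $\partial G$ is cut along the translates of a few walls in general position, then a point may lie on $n$ walls, and $2^n$ sectors may meet there. Moreover, general position for all translates is usually reached by infinitely many perturbations, and these do not give finite type. We use general position only for boundedly many translates. A local rule then decides on which side of a wall a point lies, using only decisions made at much finer scales. Two devices reduce the number of outcomes to $n+1$. Markers, built from the covers of Bartels, L\"uck and Reich \cite{BLR}, confine all genuine choices to thin layers that are far apart. Within a layer, the choices are rounded with a common threshold, which selects a chain among the $2^n$ sectors.

A different finite description with the right dimension is due to Pawlik \cite{Pawlik}, who presents $\partial G$ as a Markov inverse limit of $n$-dimensional complexes. That inverse system depends on a base point and is not an equivariant coding.

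In the final section we recall the proof of the lower bound and determine the dimension of the set of points with more than $l$ preimages.

\section{Hyperbolic groups}\label{sec_hyp}

Throughout, $G$ is a non-elementary hyperbolic group with identity $e$, and we write $Z=\partial G$, $\widehat G=G\cup Z$ and $n=\dim Z$. We use the following standard facts; see \cite{BH,Gromov}. The space $Z$ is compact and finite-dimensional, and $G$ acts minimally on it. Only countably many points of~$Z$ have an infinite stabiliser. The finite subgroups of~$G$ have order at most some number~$f$. The group $G$ is non-amenable, and its elements lie within bounded distance of geodesic rays from~$e$.

For a finite set $A$, the group acts on $A^G$ by $(\gamma a)(g)=a(\gamma^{-1}g)$. A \emph{subshift} is a closed invariant subset of~$A^G$. It has \emph{finite type} if it consists of all $a$ whose translates restrict to a prescribed set of patterns on a fixed finite subset of~$G$.

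It is convenient to replace the word metric by a rescaled Green metric. We write $(a|b)_g$ for the Gromov product with base point~$g$.

\begin{thm}[\cite{BHM,NS}]
There is a left-invariant, roughly geodesic metric $d$ on~$G$, quasi-isometric to a word metric, whose Gromov products extend continuously to $\widehat G\times\widehat G$ and satisfy $e^{-(a|c)_g}\le e^{-(a|b)_g}+e^{-(b|c)_g}$.\qed
\end{thm}

Closed balls in $(G,d)$ are denoted by $B(g,r)$. Each $\rho_g(\xi,\zeta):=e^{-(\xi|\zeta)_g}$ is a metric for the topology of~$Z$, and $\rho_h\le e^{d(g,h)}\rho_g$. We constantly use
\begin{equation}\label{eq_hyp}
(a|c)_g\ge\min\{(a|b)_g,(b|c)_g\}-1,
\end{equation}
often in the following form: if $(a|b)_g\le t$ and $(b|c)_g>t+1$, then $(a|c)_g\le t+1$. The Busemann function
\[
\beta_\xi(g,h):=\lim_{y\to\xi}\bigl(d(g,y)-d(h,y)\bigr)=d(g,h)-2(g|\xi)_h=2(h|\xi)_g-d(g,h)
\]
is continuous in $\xi\in Z$. It satisfies $\beta_\xi(g,h)+\beta_\xi(h,k)=\beta_\xi(g,k)$ and
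\begin{equation}\label{eq_change}
(\xi|\zeta)_g=(\xi|\zeta)_h+\tfrac12\bigl(\beta_\xi(g,h)+\beta_\zeta(g,h)\bigr).
\end{equation}
Letting one point in the four-point condition tend to~$\xi$, we obtain for $u,v,w\in G$
\begin{align}
(u|\xi)_w&\le\max\{(v|\xi)_w,\ (u|\xi)_v-\beta_\xi(v,w)\}+1\label{eq_conv}\\
&=\max\{(v|\xi)_w,\ (v|\xi)_u-\beta_\xi(u,w)\}+1.\label{eq_conv2}
\end{align}
By continuity, \eqref{eq_conv} also holds for $u\in Z\sm\{\xi\}$. From \eqref{eq_conv2} we get
\begin{equation}\label{eq_tube}
d(u,w)\le|\beta_\xi(u,w)|+2a+2\qquad\text{if }(v|\xi)_u\le a\text{ and }(v|\xi)_w\le a.
\end{equation}

As $d$ is roughly geodesic and proper, there is a constant $\kappa\ge4$ with the following property. For all $g\in G$ and $\xi\in Z$ there is a family $(u_s)_{s\ge0}$ in~$G$, starting at $u_0=g$ and converging to~$\xi$, such that for $s\le t$ both $d(u_s,u_t)$ and $\beta_\xi(u_s,u_t)$ differ from $t-s$ by at most~$\kappa$. We call such a family a \emph{ray}. It satisfies $(u_s|\xi)_{u_t}\le\kappa$ for $s\le t$.

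The next lemma is a linear form of the shadowing property of the boundary action, which has also been studied by Doucha.

\begin{lem}\label{lem_shadowing}
There are $R_0,\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $(x_g)_{g\in G}$ be points of~$Z$ with $\rho_g(x_g,x_h)\le\varepsilon$ whenever $d(g,h)\le R_0$. Then there is a $\xi\in Z$ with $\rho_g(x_g,\xi)\le2\varepsilon$ for all~$g$.
\end{lem}

\begin{proof}
Consider a sequence $(g_i)$ with $d(g_i,g_{i+1})\le3\kappa$ and $\beta_\xi(g_i,g_{i+1})\ge1$. It is a quasi-geodesic converging to~$\xi$. By the Morse lemma, every ray to~$\xi$ eventually stays within a distance $C=C(\kappa)$ of it. Put $R_0=2C+3\kappa$. Choose $\varepsilon_0$ so that, for $d(g,h)\le R_0$, the function $\zeta\mapsto\beta_\zeta(g,h)$ varies by at most~$1$ on sets of $\rho_g$-diameter at most $5e^{R_0}\varepsilon_0$.

Let $V_g$ be the closed $\rho_g$-ball of radius $2\varepsilon$ around~$x_g$. Suppose that $d(g,h)\le R_0$ and that $\beta_\zeta(g,h)\ge2$ for some $\zeta\in V_h\cup\{x_g\}$. Then $\beta_\zeta(g,h)\ge1$ for all $\zeta\in V_h$. So $\rho_g\le\rho_h/2$ on~$V_h$ by~\eqref{eq_change}, and hence $V_h\sub V_g$.

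Let $g_0=e$, and let $g_{i+1}$ be the point with parameter $2\kappa$ on a ray from $g_i$ to~$x_{g_i}$. The balls $V_{g_i}$ are nested, so they have a common point~$\xi$, and $(g_i)$ is a sequence as in the first paragraph. Given $g\in G$, follow a ray $(u_s)$ from $g$ to~$\xi$ in parameter steps $2\kappa$ up to a large~$s$, and then step to a $g_i$ within distance $C$ of $u_{s+C+2\kappa}$. Each step has length at most $R_0$ and Busemann increment at least~$2$. Applying the second paragraph backwards along this path, with $\zeta=\xi$, gives $\xi\in V_g$.
\end{proof}

\section{The topological dimension}\label{sec_dim}

This section contains the only use of the dimension in our construction. We refer to \cite[Section~1.5]{Engelking} for the theorems of dimension theory named below.

Let $E_1,\dots,E_l$ be non-empty closed subsets of~$Z$. Then every compact set has arbitrarily small open neighbourhoods $U$ with
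\begin{equation}\label{eq_sep}
\dim(\partial U\cap E_i)\le\dim E_i-1\qquad(1\le i\le l).
\end{equation}
Indeed, by the decomposition and enlargement theorems, each $E_i$ is the union of a zero-dimensional $F_\sigma$-set and a set of smaller dimension than~$E_i$. The union of these $F_\sigma$-sets is zero-dimensional by the sum theorem, so by the separation theorem $\partial U$ can be chosen to miss it.

The following lemma adapts the general position arguments of Kulesza \cite{Kulesza} and Lindenstrauss \cite{Lindenstrauss} to an action that is not free.

\begin{lem}\label{lem_general}
Let $F\sub G$ be finite, and let $(A_j,B_j)_{j\in J}$ be finitely many pairs of disjoint closed subsets of~$Z$. There are continuous functions $t_j\colon Z\to[0,1]$, equal to~$1$ on~$A_j$ and to~$0$ on~$B_j$, with the following property. For each $\xi\in Z$, at most $nf$ pairs $(s,j)\in F\times J$ satisfy $0<t_j(s^{-1}\xi)<1$, and these pairs give at most $n$ different values $t_j(s^{-1}\xi)$.
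\end{lem}

\begin{proof}
Taking a suitable superlevel set of an Urysohn function, we find an open set $O_j\supseteq A_j$ whose closure misses $B_j$ and whose boundary contains no point with an infinite stabiliser. A point of $\partial O_j$ with stabiliser $K$ has a $K$-invariant open neighbourhood that misses $B_j$ and is disjoint from its translates under $F^{-1}F\sm K$. Cover $\partial O_j$ by finitely many compact sets $C_i$, $i\in I_j$, each contained in such a neighbourhood $N_i$ with group~$K_i$. We take the index sets $I_j$ to be disjoint.

We choose, one after another, $K_i$-invariant open sets $U_i$ with $C_i\sub U_i\sub\overline{U_i}\sub N_i$ such that
\[
\dim(s_1\partial U_{i_1}\cap\dots\cap s_l\partial U_{i_l})\le n-l
\]
for all $l\le n+1$, all distinct $i_1,\dots,i_l$ and all $s_1,\dots,s_l\in F$. To choose $U_i$, apply \eqref{eq_sep} to~$Z$ and to the $K_iF^{-1}$-translates of the non-empty intersections formed so far. Let $U_i$ be the union of the $K_i$-translates of the resulting neighbourhood of~$C_i$. The sum theorem gives the required bounds.

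By compactness there are closed neighbourhoods $W_i\sub N_i$ of the sets $\partial U_i$ such that no point lies in $FW_i$ for $n+1$ different indices~$i$. Take a continuous function $Z\to[0,1]$ that is $1$ on~$U_i$ and $0$ outside $U_i\cup W_i$, and let $w_i$ be the minimum of its $K_i$-translates. Let $t_j$ be the maximum of the indicator function of~$O_j$ and the $w_i$ with $i\in I_j$. It is continuous because the $U_i$ cover $\partial O_j$, and it has the required values on $A_j$ and~$B_j$.

If $0<t_j(s^{-1}\xi)<1$, then $t_j(s^{-1}\xi)=w_i(s^{-1}\xi)$ for an $i\in I_j$ with $\xi\in sW_i$. For a given~$\xi$, at most $n$ indices $i$ occur. For each of them, the elements $s\in F$ with $\xi\in sW_i$ lie in one coset of~$K_i$. So there are at most $f$ of them, and they all give the same value of~$w_i$.
\end{proof}

We fix the constants
\[
H=16\kappa,\qquad m=(n+1)f,\qquad R=mH.
\]

\begin{prop}\label{prop_shadows}
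There are continuous functions $t_{g,h}\colon Z\to[0,1]$, defined whenever $d(g,h)$ is large enough, with the following properties.
\begin{enumerate}[\rm(a)]
\item We have $t_{\gamma g,\gamma h}(\gamma\xi)=t_{g,h}(\xi)$ for all $\gamma\in G$, and there are only finitely many different functions $\xi\mapsto t_{g,h}(h\xi)$.
\item If $(g|\xi)_h\le\kappa+1$, then $t_{g,h}(\xi)=1$. If $(g|\xi)_h\ge2\kappa$, then $t_{g,h}(\xi)=0$.
\item Let $D$ be large, $\xi\in Z$ and $g_0\in G$. At most $m$ pairs $(g,h)$ with $g\in B(g_0,R)$ and $|d(g,h)-D|\le\kappa$ satisfy $0<t_{g,h}(\xi)<1$, and these pairs give at most $n$ different values $t_{g,h}(\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\widehat G$ is compact, there is a finite set $Q\sub Z$ such that for all but finitely many $y\in G$ we can choose $q(y)\in Q$ with $(y|q(y))_e>\kappa+4$. Let $c$ be a colouring of~$G$ with finitely many colours in which distinct elements at distance at most $2R$ have different colours. Apply Lemma~\ref{lem_general} to $F=B(e,2R+11\kappa)$, with one pair
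\[
A_j=\{\xi\mid(q|\xi)_e\le\kappa+2\},\qquad B_j=\{\xi\mid(q|\xi)_e\ge\kappa+3\}
\]
for each index $j=(q,\text{colour})$. For $y=h^{-1}g$ put $t_{g,h}(\xi)=t_{(q(y),c(y))}(h^{-1}\xi)$. Then (a) is clear, and (b) follows from \eqref{eq_hyp} and $\kappa\ge4$.

Let $(g,h)$ and $(g',h')$ be pairs as in~(c). By~(b), both $\beta_\xi(g,h)$ and $\beta_\xi(g',h')$ lie in $[D-5\kappa,D+\kappa]$. Hence $|\beta_\xi(h,h')|\le2R+6\kappa$. For large $D$, inequality \eqref{eq_conv} gives $(g|\xi)_{h'}\le2\kappa+1$, so $h^{-1}h'\in F$ by~\eqref{eq_tube}. If $h=h'$ and $g\ne g'$, then $h^{-1}g$ and $h^{-1}g'$ have different colours. Thus, keeping $(g,h)$ fixed, the pairs $(g',h')$ correspond injectively to pairs in $F\times J$. Now (c) follows from Lemma~\ref{lem_general} at the point $h^{-1}\xi$.
\end{proof}

A \emph{shadow of depth $D$} is a pair $b=(g,h)$ with $|d(g,h)-D|\le\kappa$ for which $t_b$ is not identically zero. We call $g$ its \emph{foot}. It is \emph{sure} at~$\xi$ if $t_b(\xi)=1$, and \emph{ambiguous} at~$\xi$ if $0<t_b(\xi)<1$. As $G$ acts freely on shadows, we can choose equivariantly a \emph{centre} $z_b\in Z$ with $t_b(z_b)>0$. If $t_b(\xi)>0$, then $(h|\xi)_g>D-3\kappa$. Therefore
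\begin{equation}\label{eq_small}
(\xi|\zeta)_g\ge D-4\kappa\qquad\text{if }t_b(\xi)>0\text{ and }t_b(\zeta)>0.
\end{equation}

\section{Markers}\label{sec_markers}

We now select a family of shadows that is sparse in the direction of each boundary point but still occurs along every ray. It plays the role of the markers used for single maps, as in \cite{Gutman}. The input is the following theorem, restricted from $G\times\widehat G$ to $G\times Z$ with the diagonal action.

\begin{thm}[{\cite[Theorem 1.2]{BLR}}]\label{thm_BLR}
There is an integer $k$ such that for every $\alpha>0$ there is a $G$-invariant family $\UF$ of open subsets of $G\times Z$ with the following properties. The stabilisers of its members are virtually cyclic, every point lies in at most $k$ members, and every set $B(g,\alpha)\times\{\xi\}$ is contained in a member.\qed
\end{thm}

We use it in the form of a partition of unity.

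\begin{lem}\label{lem_weights}
For every $\alpha>0$ there are a $G$-set $I$ with virtually cyclic stabilisers, a partition of $I$ into invariant sets $I_1,\dots,I_k$, and continuous functions $\varphi_\sigma\colon G\times Z\to[0,1]$, $\sigma\in I$, such that
\begin{enumerate}[\rm(a)]
\item $\varphi_{\gamma\sigma}(\gamma g,\gamma\xi)=\varphi_\sigma(g,\xi)$, and only finitely many functions $\varphi_\sigma(e,\cdot)$ are non-zero;
\item $\sum_\sigma\varphi_\sigma=1$, and at each point at most one $\sigma\in I_i$ has $\varphi_\sigma>0$;
\item $|\varphi_\sigma(g,\xi)-\varphi_\sigma(g',\xi)|\le2d(g,g')/\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness there are finitely many continuous $\chi_j\colon Z\to[0,1]$ with $\max_j\chi_j=1$ and members $U_j\in\UF$ that contain $B(e,\alpha)\times\{\chi_j>0\}$. Let $\psi_U(g,\xi)$ be the maximum of~$0$ and all the numbers $(1-d(g,y)/\alpha)\chi_j(y^{-1}\xi)$ with $yU_j=U$. Then $\psi_U$ vanishes outside~$U$ and is $1/\alpha$-Lipschitz in~$g$, and $\max_U\psi_U=1$. Let $I_i$ consist of the $i$-element subsets of~$\UF$, and put
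\[
\varphi_\sigma=\max\Bigl\{0,\ \min_{U\in\sigma}\psi_U-\max_{U\notin\sigma}\psi_U\Bigr\}.
\]
The non-zero $\varphi_\sigma$ at a point are the gaps between the consecutive values of the~$\psi_U$. This gives (b), and the other assertions are immediate.
\end{proof}

\begin{prop}\label{prop_markers}
Let $N\ge10\kappa$. For all sufficiently large $D$ there is a $G$-invariant set $\BF$ of shadows of depth~$D$ such that the following statements hold for every $\xi\in Z$.
\begin{enumerate}[\rm(i)]
\item If two members of~$\BF$ are ambiguous at~$\xi$ and their feet $g,g'$ satisfy $d(g,g')\le N$, then $|\beta_\xi(g,g')|\le9\kappa$.
\item For every ray $(u_s)$ to~$\xi$ there is an $s\in[N,3D]$ such that $u_s$ is the foot of a member of~$\BF$ that is sure at~$\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $P_i=3Nk^{k-i}$ for $1\le i\le k$ and $\Theta=kP_1$. Apply Lemma~\ref{lem_weights} with $\alpha=20k(\Theta+2N+\kappa)$. Then $\varphi_\sigma(g,\xi)$ changes by at most $1/(10k)$ when $g$ moves by at most $\Theta+2N+\kappa$. We discard the indices $\sigma$ with $\varphi_\sigma=0$, so $I$ has finitely many orbits.

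\medskip\noindent\emph{Phases.}
If $\sigma$ has a finite stabiliser, choose an orbit $Y_\sigma\sub G$ of this stabiliser, equivariantly in~$\sigma$. Let $\theta_\sigma(g,\xi)$ be the mean of $\beta_\xi(y,g)$ over $y\in Y_\sigma$, and put $\Lambda_\sigma=\emptyset$. If the stabiliser is infinite, let $\Lambda_\sigma=\{\omega,\omega'\}$ be its limit set, and put
\[
\theta_\sigma(g,\xi)=\log\frac{\rho_g(\xi,\omega)\,\rho_g(\xi,\omega')}{\rho_g(\omega,\omega')}.
\]
In both cases the phases $\theta_\sigma$ are equivariant, and they are finite and continuous for $\xi\notin\Lambda_\sigma$. There, by \eqref{eq_change} in the second case,
\begin{equation}\label{eq_phase}
\theta_\sigma(g',\xi)-\theta_\sigma(g,\xi)=\beta_\xi(g,g').
\end{equation}

Let $\AF$ be the set of non-empty~$\Lambda_\sigma$. For $a\ge0$ let $\Omega_g(a)$ be the union of the pairs $\{\omega,\omega'\}\in\AF$ with $(\omega|\omega')_g\le a$. This set is finite, because $\AF$ has finitely many orbits and the stabiliser of a pair acts cocompactly on $\{g\mid(\omega|\omega')_g\le a\}$. Fix $a\ge2\kappa$ so large that $\Lambda_\sigma\sub\Omega_g(a)$ whenever $\varphi_\sigma(g,\cdot)\ne0$. Write $\Omega_g=\Omega_g(a)$ and $\Omega_g^+=\Omega_g(a+N)$. Then $\Omega_{g'}\sub\Omega_g^+$ if $d(g,g')\le N$.

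None of these data depends on~$D$, which we now take large compared with all of them. In particular,
\begin{equation}\label{eq_distinct}
(\omega|\tilde\omega)_g<D/5\qquad\text{for distinct }\omega,\tilde\omega\in\Omega_g^+.
\end{equation}

\medskip\noindent\emph{Definition of $\BF$.}
We say that $(g,\xi)$ is \emph{marked with colour $i$ and tolerance $j\in\{0,1,2,3\}$} if there is a $\sigma\in I_i$ such that $\varphi_\sigma(g,\xi)\ge(9-j)/(10k)$ and $\theta_\sigma(g,\xi)$ is within $\kappa+j$ of $P_i\ganz$. A point $z\in Z$ is \emph{free at~$g$} if $(z|\omega)_g\le D/2$ for all $\omega\in\Omega_g^+$. For large $D$ we have the following stability property.
\begin{itemize}
\item[$(*)$] Let $z$ be free at~$g$, let $(z|\xi)_g\ge3D/4$, and let $d(g,g')\le N$. If one of $(g',z)$ and $(g',\xi)$ is marked with colour $i$ and tolerance $j\le2$, then the other is marked with colour $i$ and tolerance $j+1$.
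\end{itemize}
Indeed, up to translation only finitely many triples $(g,g',\sigma)$ are involved. For $\varphi_\sigma$, and for $\theta_\sigma$ when $\Lambda_\sigma=\emptyset$, we use uniform continuity. For $\omega\in\Lambda_\sigma\sub\Omega_g^+$ we have $\rho_{g'}(z,\xi)\le e^{2N-D/4}\rho_{g'}(z,\omega)$, so $\theta_\sigma(g',z)$ and $\theta_\sigma(g',\xi)$ differ by at most~$1$.

Let $\BF$ consist of the shadows $b=(g,h)$ of depth $D$ of the following two kinds.
\begin{itemize}
\item The shadow is \emph{ordinary of colour $i$} if $z_b$ is free at~$g$, the pair $(g,z_b)$ is marked with colour $i$ and tolerance~$1$, and no pair $(g',z_b)$ with $d(g,g')\le N$ is marked with a colour $i'<i$ and tolerance~$2$.
\item The shadow is \emph{special for $\omega\in\Omega_g$} if $(g|\omega)_h\le\kappa$.
\end{itemize}
Let $b$ be special for~$\omega$. It is sure at~$\omega$. If $(\xi|\omega)_g>D+4\kappa$, then $(\xi|\omega)_h>\kappa+1$, so $(g|\xi)_h\le\kappa+1$ and $b$ is sure at~$\xi$. Together with \eqref{eq_small} this shows that
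\begin{equation}\label{eq_special}
|(\xi|\omega)_g-D|\le4\kappa\qquad\text{if $b$ is ambiguous at }\xi.
\end{equation}

\medskip\noindent\emph{Proof of \textup{(i)}.}
Let $b,b'$ be the two shadows. By \eqref{eq_small}, any two points at which $t_b$ or $t_{b'}$ is positive have Gromov product at least $3D/4$ at $g$ and at~$g'$. So it is impossible that one shadow is ordinary and the other special, since the centre of the ordinary one would not be free.

If both are special, they are special for the same $\omega$ by~\eqref{eq_distinct}. By \eqref{eq_change} and~\eqref{eq_special}, the mean of $\beta_\xi(g,g')$ and $\beta_\omega(g,g')$ has absolute value at most $8\kappa$. These two numbers differ by at most~$2$, since $(g'|\xi)_g$ and $(g'|\omega)_g$ differ by at most~$1$ by~\eqref{eq_hyp}. Thus $|\beta_\xi(g,g')|\le9\kappa$.

Let both be ordinary, of colours $i$ and~$i'$. By $(*)$, the pair $(g',z_b)$ is marked with colour $i'$ and tolerance~$2$, so $i'\ge i$. By symmetry $i=i'$. Again by $(*)$, both $(g,\xi)$ and $(g',\xi)$ are marked with colour $i$ and tolerance~$2$. By Lemma~\ref{lem_weights}(b),(c) they are marked by the same~$\sigma$. So $\beta_\xi(g,g')$ is within $2\kappa+4$ of $P_i\ganz$ by~\eqref{eq_phase}. As $|\beta_\xi(g,g')|\le N\le P_i/3$, it is within $2\kappa+4$ of~$0$.

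\medskip\noindent\emph{Proof of \textup{(ii)}.}
Call a parameter interval $[s_0,s_0+\Theta]$ \emph{good} if $(\xi|\omega)_{u_s}\le D/2-1$ for all $s$ in it and all $\omega\in\Omega^+_{u_s}$. We first show that a good interval contains the parameter of a foot as required.

Choose $i$ and $\sigma\in I_i$ with $\varphi_\sigma(u_{s_0},\xi)\ge1/k$. Then $\varphi_\sigma(u_s,\xi)\ge9/(10k)$ on the whole interval, and $\xi\notin\Lambda_\sigma$. By \eqref{eq_phase}, the interval contains an arithmetic progression $s_1<\dots<s_k$ with difference $P_i$ such that each $(u_{s_j},\xi)$ is marked with colour $i$ and tolerance~$0$. Say that a colour $i'<i$ \emph{spoils} $s_j$ if some $(g',\xi)$ with $d(g',u_{s_j})\le N$ is marked with colour $i'$ and tolerance~$3$. If $i'$ spoils $s_j$ and $s_l$ with $j<l$, then the two marks come from the same index in~$I_{i'}$, by the choice of~$\alpha$. So $s_l-s_j$ is within $2N+3\kappa+6<P_i$ of $P_{i'}\ganz$. This contradicts
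\[
P_i\le s_l-s_j\le(k-1)P_i\le P_{i'}-P_i.
\]
Hence some $s_j$ is not spoiled by any colour. The shadow $b=(u_{s_j},u_{s_j+D})$ is sure at~$\xi$. Its centre is free at $u_{s_j}$ by \eqref{eq_small} and~\eqref{eq_hyp}. So $b$ is ordinary of colour $i$ by~$(*)$.

We may therefore assume that $[N,N+\Theta]$ is not good. It then contains an $s_*$ such that, for $v=u_{s_*}$ and some $\omega\in\Omega_v^+$, we have $E:=(\xi|\omega)_v>D/2-1$, where possibly $E=\infty$. Consider $u=u_{s_*+r}$ with $D/8\le r\le E-D/4$. Then $(\xi|\omega)_u\ge E-r-\kappa>\kappa+1$, so $(v|\omega)_u\le\kappa+1$ and $\beta_\omega(v,u)\ge r-3\kappa-2$. Using \eqref{eq_change} we get
\[
E-r-\kappa\le(\xi|\omega)_u\le E-r+3\kappa.
\]
If $\{\omega,\omega'\}\in\AF$ is a pair with $(\omega|\omega')_v\le a+N$, then \eqref{eq_conv} gives $(\omega'|\omega)_u\le\kappa+2\le a$. So $\omega\in\Omega_u$.

If $E\ge2D$, take $r=D/8$. A ray from $u$ to~$\omega$ yields a special shadow with foot~$u$, and it is sure at~$\xi$ because $(\xi|\omega)_u>D+4\kappa$. If $E<2D$, let $r$ range over $[E-D/3,E-D/3+\Theta]$. There $D/4-\kappa\le(\xi|\omega)_u\le D/3+3\kappa$. By \eqref{eq_distinct} and~\eqref{eq_hyp}, no other $\tilde\omega\in\Omega_u^+$ has $(\xi|\tilde\omega)_u>D/2-1$. So we have found a good interval. In both cases the parameter of the foot lies in $[N,3D]$.
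\end{proof}

\section{Construction of the subshift}\label{sec_construction}

We construct a subshift of finite type $\Sigma_0$ and a continuous equivariant map $\pi\colon\Sigma_0\to Z$ with the following properties.
\begin{enumerate}[(1)]
\item Every point of~$Z$ has at least one and at most $n+1$ preimages.
\item Some point of~$Z$ has exactly one preimage.
\item Every closed invariant subset of~$\Sigma_0$ has finite type.
\end{enumerate}
As in Bowen's construction of Markov partitions \cite{Bowen}, coarse information will be recomputed from finer information.

We first fix the remaining constants. Let $\eta=1/(4m+4)$. Let $\gamma_0\in G$ have infinite order and attracting fixed point~$\xi_0$. The number $\lambda=\beta_{\xi_0}(g,\gamma_0g)$ is positive and independent of~$g$. Replacing $\gamma_0$ by a power, we may assume that $\lambda>9\kappa$. Choose $N\ge120(R+R_0+\kappa+\lambda)$ so large that
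\begin{equation}\label{eq_modulus}
|t_{g,h}(\xi)-t_{g,h}(\zeta)|\le\eta\qquad\text{whenever }\rho_h(\xi,\zeta)\le e^{\kappa-N/4}.
\end{equation}
This is possible by Proposition~\ref{prop_shadows}(a), and it does not involve the depth. Now choose a large $D$ and a set $\BF$ as in Proposition~\ref{prop_markers}. Put $L=3D+\kappa$ and $\varepsilon=e^{-D-N/4}$; we may assume that $\varepsilon\le\varepsilon_0$. From now on, all shadows belong to~$\BF$.

A shadow $b$ with foot $v$ is \emph{ahead of} $g\in G$ if $d(g,v)\ge N/3$ and $(g|z_b)_v\le\kappa+2$. Suppose that $t_b(\xi)>0$. Then \eqref{eq_small}, \eqref{eq_hyp} and \eqref{eq_change} give the following.
\begin{enumerate}[({A}1)]
\item If $d(g,v)\ge N/3$ and $(g|\xi)_v\le\kappa+1$, then $b$ is ahead of~$g$.
\item If $b$ is ahead of~$g$, then $(g|\xi)_v\le\kappa+3$ and $(z_b|\xi)_g\ge D+N/3-8\kappa$. In particular, $\rho_g(z_b,\xi)\le\varepsilon e^{-R_0}/4$.
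\end{enumerate}
By (A1) and Proposition~\ref{prop_markers}(ii), for all $g$ and $\xi$ some shadow with foot in $B(g,L)$ is ahead of~$g$ and sure at~$\xi$. We order the shadows ahead of~$e$ by the distance of their feet from~$e$, breaking ties arbitrarily. We translate this order to the shadows ahead of every~$g$.

Let $A$ be the finite set of centres of the shadows ahead of~$e$ with foot in $B(e,L)$. A \emph{labelling} is a family $x=(x_g)_{g\in G}$ with $x_g\in gA$. We identify it with the element $g\mapsto g^{-1}x_g$ of~$A^G$. It \emph{follows} $\xi\in Z$ if $\rho_g(x_g,\xi)\le\varepsilon$ for all~$g$. By (A2), every $\xi$ is followed by some labelling. A labelling follows at most one point, because for $\zeta\ne\xi$ inequality \eqref{eq_conv} gives $(\zeta|\xi)_{u_s}\le\kappa+1$ far along a ray to~$\xi$.

\subsection{The local rule}

Let $x$ follow~$\xi$. For a shadow $b$ with foot $v$ put $\tilde t_b=t_b(x_v)$. By~\eqref{eq_modulus},
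\begin{equation}\label{eq_error}
|\tilde t_b-t_b(\xi)|\le\eta.
\end{equation}
We round these numbers as follows. We declare $b$ \emph{active} if $\tilde t_b\ge1-\eta$ and \emph{inactive} if $\tilde t_b\le\eta$. The remaining shadows are ambiguous at~$\xi$. Join two of them if their feet have distance at most~$H$, and call the components of this graph \emph{clusters}. A cluster has at most $m$ members. Otherwise it would contain $m+1$ members with feet in a ball of radius $mH=R$, contrary to Proposition~\ref{prop_shadows}(c). So the values $\tilde t_b$ of a cluster divide $[0,1]$ into at most $m+1$ intervals. Take the lowest of these intervals that has length at least $4\eta$. The members with values above it are active, and those with values below it are inactive.

The rounding does not refer to~$\xi$, and the state of a shadow with foot $v$ depends only on the labels in $B(v,R)$. By \eqref{eq_error}, a shadow is active if $t_b(\xi)=1$ and inactive if $t_b(\xi)=0$.

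\begin{clm}\label{clm_round}
Let $W$ be a set of shadows that are ambiguous at~$\xi$ and whose feet have pairwise distance at most~$H$. As $x$ ranges over the labellings that follow~$\xi$, the set of active members of~$W$ takes at most $n+1$ values.
\end{clm}

\begin{proof}
Let $b\in W$ be active and $b'\in W$ inactive. Then $\tilde t_b\ge4\eta$ and $\tilde t_{b'}\le1-4\eta$. If both lie in clusters, they lie in the same cluster and $\tilde t_b-\tilde t_{b'}\ge4\eta$. Otherwise $\tilde t_b\ge1-\eta$ or $\tilde t_{b'}\le\eta$, and so $\tilde t_b-\tilde t_{b'}\ge3\eta$. In both cases $t_b(\xi)>t_{b'}(\xi)$ by~\eqref{eq_error}. Hence the active members of~$W$ are those for which $t_b(\xi)$ exceeds some threshold. By Proposition~\ref{prop_shadows}(c), the numbers $t_b(\xi)$ with $b\in W$ take at most $n$ values.
\end{proof}

In geometric terms, we keep only the vertices of one simplex in the standard triangulation of the cube of possible states.

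Let $\Phi(x)_g$ be the centre of the first active shadow ahead of~$g$. Such a shadow exists with foot in $B(g,L)$, since sure shadows are active. So $\Phi(x)$ is a labelling, the map $\Phi$ is equivariant, and $\Phi(x)_g$ depends only on the labels in $B(g,L+R)$. By (A2),
\begin{equation}\label{eq_gain}
\rho_g(\Phi(x)_g,\xi)\le\varepsilon e^{-R_0}/4.
\end{equation}
In particular, $\Phi(x)$ follows~$\xi$.

Let $\Sigma_0$ be the set of labellings $x$ that follow some point and satisfy $\Phi(x)=x$. Let $\pi(x)$ be the point that $x$ follows.

\begin{clm}
The set $\Sigma_0$ is a subshift of finite type, and $\pi$ is continuous and equivariant.
\end{clm}

\begin{proof}
By \eqref{eq_gain}, every $x\in\Sigma_0$ satisfies $\rho_g(x_g,x_h)\le\varepsilon/2$ whenever $d(g,h)\le R_0$. Conversely, by Lemma~\ref{lem_shadowing}, a labelling with this local property follows a point. For such a labelling, the equation $\Phi(x)_g=x_g$ is a condition on the labels in $B(g,L+R)$. So $\Sigma_0$ has finite type. The map $\pi$ is equivariant and has a closed graph.
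\end{proof}

\subsection{The fibres}

Given $\xi\in Z$, we write $\tau(g)=\beta_\xi(e,g)$ and $\ell(g)=(e|\xi)_g$. These numbers measure the progress of~$g$ towards~$\xi$ and its distance from a ray from $e$ to~$\xi$. Both functions are $1$-Lipschitz, and $d(e,g)=\tau(g)+2\ell(g)$. The next claim says that a disagreement between two labellings propagates towards~$\xi$.

\begin{clm}\label{clm_step}
Let $x$ follow $\xi$, let $y$ follow~$\xi'$, and let $\Phi(x)_g\ne\Phi(y)_g$. Let $b$ be the first shadow ahead of~$g$ that is active for $x$ or for~$y$, and let $v$ be its foot. Then $d(g,v)\le L$, the shadow $b$ is active for only one of $x$ and~$y$, and there is a $g'\in B(v,R)$ with $x_{g'}\ne y_{g'}$. If moreover $(\xi|\xi')_v>2\kappa$, then
\[
\beta_\xi(g,v)\ge R+3\qquad\text{and}\qquad\ell(v)\le\max\{3\kappa,\ \ell(g)-\beta_\xi(g,v)+1\}.
\]
\end{clm}

\begin{proof}
The first assertions follow from the definition of~$\Phi$ and the locality of the rounding. By (A2), one of $(g|\xi)_v$ and $(g|\xi')_v$ is at most $\kappa+3$. If $(\xi|\xi')_v>2\kappa$, it follows that $(g|\xi)_v\le\kappa+4\le2\kappa$. Thus $\beta_\xi(g,v)\ge N/3-4\kappa\ge R+3$, and the bound on $\ell(v)$ is~\eqref{eq_conv}.
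\end{proof}

\begin{clm}
The map $\pi$ is surjective.
\end{clm}

\begin{proof}
Fix $\xi$. The labellings that follow $\xi$ form a non-empty compact set, which $\Phi$ maps continuously to itself. By Claim~\ref{clm_step}, on this set $\Phi(x)_g$ depends only on the labels $x_{g'}$ with $\tau(g')\ge\tau(g)+3$. Given a number~$t$, fix the labels on $\{\tau>t\}$ as in some labelling that follows~$\xi$. We can then solve $\Phi(x)_g=x_g$ on $\{\tau\le t\}$ by recursion on $\lceil t-\tau(g)\rceil$. A limit point of these solutions as $t\to\infty$ lies in $\pi^{-1}(\xi)$.
\end{proof}

Fix $\xi$ again. Applying Proposition~\ref{prop_markers}(ii) to the tails of a ray from $e$ to~$\xi$, we find shadows $b_*$ that are sure at~$\xi$ and whose feet $g_*$ have $\ell(g_*)\le\kappa$ and arbitrarily large $\tau_*:=\tau(g_*)$. The \emph{screen} of~$b_*$ is the set of all shadows that are ambiguous at~$\xi$ and whose foot $v$ satisfies
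\[
\ell(v)\le3\kappa\qquad\text{and}\qquad\tau_*-N/2<\tau(v)\le\tau_*+3\kappa.
\]
By \eqref{eq_tube}, two such feet have distance at most $N/2+9\kappa+2\le N$. By Proposition~\ref{prop_markers}(i), their values of~$\tau$ therefore differ by at most $9\kappa$. A second application of \eqref{eq_tube} shows that their distance is at most $15\kappa+2\le H$. So Claim~\ref{clm_round} applies to every screen.

\begin{clm}\label{clm_screen}
Let $x\ne y$ lie in $\pi^{-1}(\xi)$. If $\tau_*$ is large enough, then some member of the screen of~$b_*$ is active for only one of $x$ and~$y$.
\end{clm}

\begin{proof}
Start with a $g_0$ such that $x_{g_0}\ne y_{g_0}$ and apply Claim~\ref{clm_step} repeatedly. We obtain shadows $b_i$ ahead of~$g_i$, with feet~$v_i$, and points $g_{i+1}\in B(v_i,R)$. Each $b_i$ is active for only one of $x$ and~$y$, so it is ambiguous at~$\xi$. Furthermore,
\[
\tau(v_i)\ge\tau(v_{i-1})+3\qquad\text{and}\qquad\ell(v_i)\le\max\{3\kappa,\ \ell(v_{i-1})-2\}.
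\]
Hence $\ell(v_i)\le3\kappa$ for all large~$i$.

Let $i$ be minimal with $\tau(v_i)>\tau_*-N/2$. If $\tau_*$ is large, then so is~$i$, and we have $\ell(v_i)\le3\kappa$ and $\ell(g_i)\le3\kappa+R$. By minimality,
\[
\beta_\xi(g_i,g_*)\ge N/2-R\ge\max\{N/3,\ R+3\kappa\}.
\]
So $(g_i|\xi)_{g_*}\le\kappa+1$ by~\eqref{eq_conv2}, and $b_*$ is ahead of~$g_i$ by (A1). As $b_*$ is active, $b_i$ does not come after it in our order. Therefore
\[
\tau(v_i)\le\tau(g_i)+d(g_i,g_*)=\tau_*+2(g_i|\xi)_{g_*}\le\tau_*+3\kappa,
\]
and $b_i$ belongs to the screen.
\end{proof}

We can now prove (1) and~(2). If $\xi$ had $n+2$ preimages, then by Claim~\ref{clm_screen} they would have $n+2$ different sets of active shadows on one screen. This contradicts Claim~\ref{clm_round}, so (1) holds.

For (2), take $\xi=\xi_0$. Suppose that a shadow with foot $v$ is ambiguous at~$\xi_0$, where $\ell(v)\le3\kappa$ and $\tau(v)$ is large. Its translate by~$\gamma_0$ is ambiguous at~$\xi_0$ as well. Since $(\gamma_0|\xi_0)_{\gamma_0v}\le3\kappa$ and $\beta_{\xi_0}(\gamma_0,\gamma_0v)=\tau(v)$, inequality \eqref{eq_conv} gives $\ell(\gamma_0v)\le3\kappa+1$. So $d(v,\gamma_0v)\le\lambda+7\kappa\le N$ by~\eqref{eq_tube}. As $\beta_{\xi_0}(v,\gamma_0v)=\lambda>9\kappa$, this contradicts Proposition~\ref{prop_markers}(i). Thus the screens with large $\tau_*$ are empty, and $\xi_0$ has only one preimage by Claim~\ref{clm_screen}.

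Property (3) rests on the following Markov property. Put $R'=L+2R+14\kappa$.

\begin{clm}\label{clm_markov}
Let $x,y\in\Sigma_0$, and let $(u_s)$ be a ray from $e$ to~$\pi(x)$.
\begin{enumerate}[\rm(a)]
\item If $x_{u_s}=y_{u_s}$, then $(\pi(x)|\pi(y))_e\ge s+D-4\kappa$.
\item If $x$ and $y$ agree on $B(u_s,R')$, then they agree on $B(e,s-L)$.
\end{enumerate}
\end{clm}

\begin{proof}
Write $\xi=\pi(x)$ and $\xi'=\pi(y)$. In (a) we have $(\xi|\xi')_{u_s}\ge D$, hence $(e|\xi')_{u_s}\le\kappa+1$, and the assertion follows from~\eqref{eq_change}.

In (b), part (a) gives $(\xi|\xi')_v>2\kappa$ for all $v\in B(e,s)$. Suppose that $x_g\ne y_g$ for some $g\in B(e,s-L)$, and choose such a $g$ with maximal $\tau(g)$. Let $v$ and $g'$ be as in Claim~\ref{clm_step}. Then $v\in B(e,s)$, so $\tau(g')>\tau(g)$, and therefore $d(e,g')>s-L\ge d(e,g)$. If $\ell(v)>3\kappa$, then Claim~\ref{clm_step} yields
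\[
d(e,g')\le\tau(v)+2\ell(v)+R\le d(e,g)-\beta_\xi(g,v)+2+R<d(e,g),
\]
which is impossible. So $\ell(v)\le3\kappa$. Since $s-L-R<d(e,v)\le s$, we get $|\tau(v)-\tau(u_s)|\le L+R+7\kappa$. By \eqref{eq_tube}, $d(v,u_s)\le L+R+14\kappa$. Thus $g'\in B(u_s,R')$, although $x_{g'}\ne y_{g'}$.
\end{proof}

Let $\Sigma\sub\Sigma_0$ be closed and invariant. Let $x\in\Sigma_0$ be such that on every ball of radius $R'$ it agrees with some element of~$\Sigma$. By Claim~\ref{clm_markov}(b), it agrees with elements of~$\Sigma$ on arbitrarily large balls around~$e$, so $x\in\Sigma$. Hence $\Sigma$ has finite type, which proves~(3).

\section{Tree-likeness of hyperbolic groups}\label{sec_main}

We can now state and prove the main result.

\begin{thm}\label{thm_main}
Let $G$ be a non-elementary hyperbolic group. There are a minimal subshift of finite type $\Sigma$ over~$G$ and a continuous equivariant surjection $\pi\colon\Sigma\to\partial G$ with the following properties.
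\begin{enumerate}[\rm(i)]
\item Every point of~$\partial G$ has at most $\dim\partial G+1$ preimages.
\item The points with exactly one preimage form a dense $G_\delta$-set.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma$ be a minimal non-empty closed invariant subset of~$\Sigma_0$, and restrict $\pi$ to it. By~(3), $\Sigma$ has finite type. As $G$ acts minimally on~$Z$, we have $\pi(\Sigma)=Z$, and (i) follows from~(1). The diameter of $\pi^{-1}(\xi)$ is upper semicontinuous in~$\xi$, so the set in~(ii) is a $G_\delta$-set. It is invariant and, by~(2), not empty. Hence it is dense.
\end{proof}

The theorem has the following consequence for the boundary itself. For the fundamental group of a closed hyperbolic $3$-manifold, it gives a division of the $2$-sphere into small regions such that, however many of its translates are superimposed, at most three of the resulting regions meet at any point.

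\begin{cor}
There are finite families $\OF$ of disjoint open subsets of~$\partial G$, with dense union and arbitrarily small mesh, that have the following property. For all $g_1,\dots,g_l\in G$, every point lies in the closure of at most $\dim\partial G+1$ of the sets $g_1O_1\cap\dots\cap g_lO_l$ with $O_1,\dots,O_l\in\OF$.
\end{cor}

\begin{proof}
Partition $\Sigma$ into small clopen sets~$C$, and let $\OF$ consist of the sets $O=Z\sm\pi(\Sigma\sm C)$. They are disjoint, and their union is dense by Theorem~\ref{thm_main}(ii). The closure of $\bigcap_ig_iO_i$ lies in $\pi(\bigcap_ig_iC_i)$. The sets $\bigcap_ig_iC_i$ are disjoint for different tuples, so Theorem~\ref{thm_main}(i) applies.
\end{proof}

We return to trees. Trees of cylinder sets appear in \cite{CP} and \cite{BBM}, and the use of Hall's theorem below follows Whyte~\cite{Whyte}.

\begin{thm}\label{thm_tree}
Every non-elementary hyperbolic group $G$ has a locally finite Cayley graph with a rooted spanning tree $T$ that has the following properties.
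\begin{enumerate}[\rm(i)]
\item The paths in~$T$ that start at the root are quasi-geodesics with uniform constants.
\item The canonical map $\partial T\to\partial G$ is surjective, and every point has at most $\dim\partial G+1$ preimages.
\item The action of~$G$ on~$\partial G$ lifts to an action on~$\partial T$, which is conjugate to a minimal subshift of finite type.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma$ be as in the proof of Theorem~\ref{thm_main}. The root of~$T$ is~$\Sigma$. For $j\ge1$, the nodes of level $j$ are the classes of elements of~$\Sigma$ that agree on $B(e,j)$. Nodes of consecutive levels are adjacent if one contains the other. Then $\partial T=\Sigma$.

For a node $P$ of level $j$ choose $x^P\in P$. Let $p(P)$ be the point with parameter $j+L$ on a ray from $e$ to $\pi(x^P)$. By Claim~\ref{clm_markov}(b), the node $P$ is determined by $j$ and the labels of $x^P$ in $B(p(P),R')$. Hence the fibres of~$p$ have bounded size. By Claim~\ref{clm_markov}(a), the products $(\pi(x)|\pi(x^P))_e$ with $x\in P$ are at least $j$ minus a constant. So for every $x\in P$, the point $p(P)$ is within bounded distance of the point with parameter $j$ on any ray from $e$ to~$\pi(x)$. It follows that $p$ is Lipschitz, that its image is coarsely dense, and that it maps the ray of~$T$ defined by~$x$ to a uniform quasi-geodesic converging to~$\pi(x)$.

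Join a node $P$ to $g\in G$ if $d(p(P),g)\le C$. Since $G$ is non-amenable, large neighbourhoods enlarge all finite subsets of~$G$ by any prescribed factor. Thus, for large~$C$, this locally finite bipartite graph satisfies Hall's condition on both sides, and it has a perfect matching. We use the matching to identify the nodes of~$T$ with the elements of~$G$. Adjacent nodes then have bounded distance, so $T$ is a spanning tree of the Cayley graph with respect to a large ball. It satisfies~(i), and its canonical map is~$\pi$. So (ii) and (iii) follow from Theorem~\ref{thm_main}.
\end{proof}

\section{The multiplicities of a coding}\label{sec_lower}

The following lemma and the lower bound derived from it are classical and go back to Hurewicz; for trees in hyperbolic spaces the bound appears in \cite{HamSpan,HamTree}. We include the short argument because it also describes the fibres of our coding.

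\begin{lem}\label{lem_strata}
Let $\pi$ be a continuous map from a zero-dimensional compact metric space to~$Z$. For $l\ge1$, the set $Z_l$ of points with exactly $l$ preimages has dimension at most zero.
\end{lem}

\begin{proof}
For disjoint clopen sets $C_1,\dots,C_l$, the set $Y=Z_l\cap\bigcap_i\pi(C_i)$ is closed in~$Z_l$. The restriction of~$\pi$ to $C_1\cap\pi^{-1}(Y)$ is a closed continuous bijection onto~$Y$, so $\dim Y\le0$. Countably many such sets cover~$Z_l$, and the sum theorem applies.
\end{proof}

\begin{thm}
Let $G$ be a non-elementary hyperbolic group and $n=\dim\partial G$. The least multiplicity of a coding of~$\partial G$ is $n+1$, and it is attained by a coding of finite type. For the coding of Theorem~\ref{thm_main} and $0\le l\le n$, the set of points with more than $l$ preimages has dimension exactly $n-l$.
\end{thm}

\begin{proof}
By the addition theorem, adding a set of dimension at most zero to a subspace of~$Z$ raises the dimension by at most one. A coding of multiplicity $M$ gives $Z=Z_1\cup\dots\cup Z_M$, so $n\le M-1$ by Lemma~\ref{lem_strata}. Theorem~\ref{thm_main} attains this bound. For that coding, the set of points with more than $l$ preimages is $Z_{l+1}\cup\dots\cup Z_{n+1}$, so its dimension is at most $n-l$. Adding the $l$ sets $Z_1,\dots,Z_l$ to it gives~$Z$, so its dimension is at least $n-l$.
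\end{proof}

\end{document}
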